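# A counting proof of the Fraser–Yu theorem on sets of full Assouad dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Yu characterised the subsets of a finite-dimensional normed space that have full Assouad dimension, in terms of approximate arithmetic patches, weak tangents and conformal dimension. We give a short proof of all six equivalences directly from the definitions. The conformal statement previously relied on limits of quasisymmetric maps and on the conformal dimension of a ball. Here it follows from sorting the edges of a finite grid by length.

## 1. The theorem

Let $(X,\|\cdot\|)$ be a real normed space with basis $e_1,\dots,e_d$, where $d\ge1$. Use the basis to identify $X$ with $\mathbb R^d$, and write $|\cdot|$ for the maximum norm. Unless stated otherwise, distances refer to $\|\cdot\|$. Balls $B(x,r)$ are closed, $B=B(0,1)$, and $d_{\mathcal H}$ is the Hausdorff distance between non-empty bounded sets. Put
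$$G_n=\{0,1,\dots,n\}^d .$$
The sets $t+\delta G_n$ with $t\in X$ and $\delta>0$ are the *arithmetic patches*.

**Approximation.** A set $F\subseteq X$ *approximates* a non-empty finite set $P\subset X$ if, for every $\varepsilon>0$, there are $t\in X$, $\delta>0$ and points $x_p\in F$ with
$$\|x_p-(t+\delta p)\|<\varepsilon\delta\qquad\text{for all }p\in P.$$
Since $\varepsilon$ is arbitrary, it is equivalent to ask, as in [FY], for a set $E\subseteq F$ with $d_{\mathcal H}(E,t+\delta P)\le\varepsilon\delta$.

**Weak tangents.** A *similarity* is a map $X\to X$ that multiplies all distances by a positive constant, its *ratio*. A non-empty compact set $E\subseteq B$ is a *weak tangent* to $F$ if $d_{\mathcal H}(E,T_k(F)\cap B)\to0$ for some similarities $T_k$.

**Dimensions.** The *Assouad dimension* $\dim_A Y$ of a metric space $Y$ is the infimum of those $s\ge0$ for which there is a constant $C$ such that, whenever $0<r<R$, every ball of radius $R$ can be covered by at most $C(R/r)^s$ sets of diameter at most $r$. Requiring these sets to be open changes only $C$.

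Let $\eta$ be a homeomorphism of $[0,\infty)$. An injection $\phi:Z\to Y$ between metric spaces is *$\eta$-quasisymmetric* if
$$\frac{d_Y(\phi a,\phi b)}{d_Y(\phi a,\phi c)}\le\eta\left(\frac{d_Z(a,b)}{d_Z(a,c)}\right)\qquad\text{whenever }a\ne c .$$
The *conformal Assouad dimension* $\mathcal C\dim_A F$ is the infimum of $\dim_A\phi(F)$ over all quasisymmetric maps $\phi$ from $F$ into arbitrary metric spaces.

**Theorem** (Fraser–Yu [FY, Theorem 2.4]). *For every non-empty $F\subseteq X$, the following are equivalent.*

1. *$F$ asymptotically contains arbitrarily large arithmetic patches: it approximates every $G_n$.*
2. *$F$ has the asymptotic Steinhaus property: it approximates every non-empty finite set.*
3. *$\dim_A F=d$.*
4. *$\mathcal C\dim_A F=d$.*
5. *$F$ has a weak tangent with non-empty interior.*
6. *$B$ is a weak tangent to $F$.*

The set $F$ need not be closed or bounded.

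## 2. Previous proofs and what is new

The theorem has two substantial parts.

**Full dimension gives patches.** Fraser and Yu prove $3\Rightarrow6$ by removing holes at successive scales. This is essentially the fact that porous sets have Assouad dimension less than $d$; see Luukkainen [L] and [F2, Theorem 5.1.5]. Fraser, Saito and Yu [FSY] obtain $3\Rightarrow1$, with bounds, by a direct count of subcubes. Another route uses the theorem of Furstenberg and Käenmäki–Ojala–Rossi on weak tangents of positive measure (see [F1, §1.1]), followed by Lebesgue's density theorem. The subcube count is the simplest of these arguments. I use it as Lemma 2 and claim no novelty for it.

**Patches give full conformal dimension.** This is the deeper part. The proof in [FY], which is the simplest I know in the literature, has three stages.

- It extracts a weak tangent with interior, using compactness of the space of compact subsets of $B$.
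- It quotes Mackay and Tyson [MT, §6.1] for the fact that conformal Assouad dimension does not increase on passing to a weak tangent. This requires a limit of the rescaled target spaces, a quasisymmetric limit of the rescaled maps, and a dimension bound for the limit space. See [KOR, §2] for the construction of these limits.
- It quotes the fact that sets with interior have full conformal Assouad dimension. The standard proofs use either the topological dimension of the cube together with Szpilrajn's inequality, or estimates for families of curves.

**What is new.** Lemma 1 replaces all three stages. Its proof uses the triangle inequality, the convexity of $u^d$, and the convergence of $\sum j^{-q}$ for $q>1$. The theorem then follows from the single cycle
$$3\Rightarrow6\Rightarrow5\Rightarrow2\Rightarrow1\Rightarrow4\Rightarrow3 .$$
The proof extracts no subsequence and uses no limit map, measure or topological dimension. Beyond the facts just listed, it needs only the equivalence of norms on $\mathbb R^d$.

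The idea behind Lemma 1 is the classical length–area method. It was applied to conformal dimension by Pansu [P] and Tyson [T], and developed through combinatorial modulus by Keith–Laakso [KL], Carrasco Piaggio [C] and Murugan [M]. None of their results is used. The simplification comes from applying the idea to the patches themselves, where it reduces to three estimates on a sorted list of numbers.

## 3. Two counting lemmas

**Lemma 1.** *Fix $\eta$ and a metric space $Y$. If for every $n\ge1$ there is an $\eta$-quasisymmetric map $(G_n,|\cdot|)\to Y$, then $\dim_A Y\ge d$.*

*Proof.* Suppose that $\dim_A Y<s<d$. Pull the metric of $Y$ back to $G_n$, and rescale it to a metric $\rho$ of diameter $1$. Put $H=\eta(1)\ge1$. By quasisymmetry,
$$\rho(a,b)\le H\rho(a,c)\qquad\text{whenever }|a-b|\le|a-c|. \tag{1}$$
By the definition of $\dim_A Y$, there is a constant $C$, independent of $n$, such that for $0<r\le1$ we can cover $G_n$ by at most $Cr^{-s}$ sets of $\rho$-diameter at most $r/2$. Hence
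$$\text{points at mutual $\rho$-distance at least $r$ number at most }Cr^{-s}. \tag{2}$$

An *edge* is a pair $(a,a+e_1)$ of points of $G_n$, and its *length* is $\rho(a,a+e_1)$. There are $N=n(n+1)^{d-1}\ge n^d$ edges, arranged in disjoint rows of $n$ edges. List their lengths as
$$\ell_1\ge\ell_2\ge\dots\ge\ell_N>0 .$$

*Every row is long.* Consider a row from $a$ to $c=a+ne_1$. By (1), all of $G_n$ lies within $\rho$-distance $H\rho(a,c)$ of $a$, so $1\le 2H\rho(a,c)$. By the triangle inequality, the mean edge length in this row is at least $1/(2Hn)$. This holds for every row, so convexity gives
$$\sum_{j=1}^N\ell_j^d\ \ge\ N(2Hn)^{-d}\ \ge\ (2H)^{-d}. \tag{3}$$

*Every edge is short.* Given an edge $(a,a+e_1)$, one end $c$ of its row satisfies $|a-c|\ge n/2$. Since $\rho(a,c)\le1$, quasisymmetry gives
$$\ell_j\le\eta(2/n)\qquad\text{for all }j. \tag{4}$$

*The sorted lengths decay.* By (1), every edge satisfies $\rho(a,a+e_1)\le H\rho(a,b)$ for all $b\ne a$. The initial points of the $j$ longest edges are distinct, so they are at mutual $\rho$-distance at least $\ell_j/H$. By (2), $j\le C(H/\ell_j)^s$, that is,
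$$\ell_j\le H(C/j)^{1/s}. \tag{5}$$

In (3), apply (4) to the terms with $j\le J$ and (5) to the rest. For all positive integers $J$ and $n$, this gives
$$(2H)^{-d}\ \le\ J\,\eta(2/n)^d+H^d\sum_{j=J+1}^\infty(C/j)^{d/s}. \tag{6}$$
The series converges because $s<d$. Choosing first $J$ and then $n$ large makes the right side as small as we please, a contradiction. ∎

A *cube* is a set $t+\delta[0,1]^d$ with $\delta>0$. Its *$k$-subcubes* are the $k^d$ closed cubes obtained by cutting each side into $k$ equal parts. Fix a cube $Q\supseteq B$, and let $L\ge2$ be its diameter.

**Lemma 2.** *Let $k\ge2$ be an integer and let $s\ge0$. If $F$ meets at most $k^s$ of the $k$-subcubes of every cube, then $\dim_A F\le s$.*

*Proof.* Let $0<r<R$, and choose $m\in\mathbb N$ with $LR/r\le k^m<kLR/r$. Subdivide the cube $x+RQ\supseteq B(x,R)$ successively $m$ times, each time discarding the subcubes that miss $F$. This covers $F\cap B(x,R)$ by at most $k^{ms}\le(kL)^s(R/r)^s$ cubes of diameter $LR/k^m\le r$. ∎

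The hypothesis always holds with $s=d$, and the identity map is quasisymmetric. Therefore
$$\mathcal C\dim_A F\le\dim_A F\le d. \tag{7}$$

## 4. Proof of the theorem

The implications $6\Rightarrow5$ and $2\Rightarrow1$ are immediate, and $4\Rightarrow3$ follows from (7). Three implications remain.

**$3\Rightarrow6$.** Let $k>L$ be an integer. Some cube has all of its $k$-subcubes meeting $F$, since otherwise Lemma 2 would give $\dim_A F\le\log_k(k^d-1)<d$. Let $T_k$ map this cube onto $Q$ by a dilation and a translation. Then every point of $Q$ is within $\varepsilon=L/k<1$ of a point of $T_k(F)$.

Given $y\in B$, take a point of $T_k(F)$ within $\varepsilon$ of $(1-\varepsilon)y$. It lies in $B$ and is within $2\varepsilon$ of $y$. Hence
$$d_{\mathcal H}(B,T_k(F)\cap B)\le 2L/k\to0 .$$

**$5\Rightarrow2$.** Suppose that a weak tangent contains $B(z,2r)$, where $r>0$. Then there are similarities $T_k$ with ratios $\lambda_k$, and numbers $\varepsilon_k\to0$, such that every point of $B(z,2r)$ is at distance less than $\varepsilon_k$ from $T_k(F)$. In particular, for large $k$ there is $t_k\in F$ with $\|T_k(t_k)-z\|\le r$.

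Given a non-empty finite set $P$, choose $\mu>0$ with $\mu P\subseteq B(0,r)$, and put $\delta_k=\mu/\lambda_k$. For $p\in P$, the point $T_k(t_k+\delta_kp)$ is within $r$ of $T_k(t_k)$, so it lies in $B(z,2r)$. It is therefore at distance less than $\varepsilon_k$ from $T_k(x_p)$ for some $x_p\in F$. Dividing by $\lambda_k$ gives
$$\|x_p-(t_k+\delta_kp)\|<\varepsilon_k/\lambda_k=(\varepsilon_k/\mu)\,\delta_k .$$
Since $\varepsilon_k/\mu\to0$, the set $F$ approximates $P$.

**$1\Rightarrow4$.** Choose $K$ such that $|v|/K\le\|v\|\le K|v|$ for all $v\in X$. For each $n$ there are $t\in X$, $\delta>0$ and points $x_a\in F$ with
$$\|x_a-(t+\delta a)\|<\frac{\delta}{4K}\qquad(a\in G_n).$$
Distinct points $a,b\in G_n$ satisfy $\|a-b\|\ge1/K$, so
$$\tfrac12\delta\|a-b\|\le\|x_a-x_b\|\le\tfrac32\delta\|a-b\| .$$
Thus $a\mapsto x_a$ is injective, and for $a\ne c$,
$$\frac{\|x_a-x_b\|}{\|x_a-x_c\|}\le3K^2\,\frac{|a-b|}{|a-c|}.$$

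Let $\phi$ be any $\eta$-quasisymmetric map defined on $F$. Then $a\mapsto\phi(x_a)$ is a quasisymmetric map $(G_n,|\cdot|)\to\phi(F)$ with control function $u\mapsto\eta(3K^2u)$, which does not depend on $n$. Lemma 1 gives $\dim_A\phi(F)\ge d$. Hence $\mathcal C\dim_A F\ge d$, and (7) gives equality. ∎

## 5. Remarks on conventions

In [FY], weak tangents are defined for compact $F$, although the theorem is stated for arbitrary $F$. We used the same defining formula for all $F$. If one prefers to take weak tangents of the closure $\overline F$, the theorem is unchanged, because statement 1 holds for $F$ exactly when it holds for $\overline F$.

We allowed quasisymmetric maps that are defined only on $F$ and have arbitrary metric targets. The theorem therefore also holds when $\mathcal C\dim_A$ is defined using any smaller class that contains the identity, such as restrictions of quasisymmetric self-maps of $X$.
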